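# Vector-like Leptonic Dark Matter without Co-annihilation: Multi-TeV Masses, Large Mass Splitting and Neutrino Mass

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the Standard Model (SM) extended by a vector-like lepton doublet, a vector-like singlet and a scalar triplet of hypercharge two. Away from resonances, existing analyses find singlet-like thermal dark matter (DM) only below about 1 TeV and within about 15 GeV of its charged partner. We show that both restrictions come from setting two independent Yukawa couplings equal. An exact tree-level sum rule relates these couplings to the spin-independent and spin-dependent scattering amplitudes. It gives, at leading order, a necessary and sufficient condition for the observed relic density to be reached without co-annihilation or resonance. Present LZ limits allow a new branch with mass splitting above about 0.4 TeV and mixing near 0.17. The DM mass runs from 1 to 3 TeV for Yukawa couplings below 2, and to about 10 TeV at the perturbativity limit. A tenfold gain in spin-dependent sensitivity would cover the former range. We also compute a two-loop contribution to the pseudo-Dirac splitting, which dominates the usual formula for a heavy triplet. It removes the need for a hierarchy between the triplet couplings to neutrinos and to DM.

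## I. Introduction

The abundance of dark matter is known to about one percent, $\Omega h^2\simeq0.12$ [1], but its particle nature is not. Thermal freeze-out explains the abundance if DM has interactions of roughly weak strength. The same interactions make it scatter on nuclei, and xenon experiments now exclude many simple candidates [2]. Neutrino masses also require new physics, so models that address both questions deserve a careful look.

One such model was developed in Ref. [3] and reviewed by Bhattacharya, Ghosh, Sahoo and Sahu [4]. The DM is a mixture of a vector-like singlet and doublet. A scalar triplet gives neutrino masses by the type-II seesaw and splits the DM into two Majorana states, so that vector $Z$ exchange becomes inelastic [5]. Ref. [4] found that this relaxes the bound on the mixing angle. However, a large splitting $\Delta m$ from the charged partner remained possible only near the Higgs resonance. The triplet also had to couple at least $10^5$ times more weakly to neutrinos than to the new doublet.

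Later work has narrowed the allowed region. Co-annihilation requires $\Delta m\lesssim15$ GeV [6], and a larger splitting has been obtained by adding a second DM component [7]. Following the 248 keV recoil reported by LZ [8], Borah *et al.* [9] quote masses up to 1 TeV with $\sin\theta\lesssim0.04$. Lee and Youn [10], who use a bare Majorana mass in place of the triplet, find an endpoint at 733 GeV. They write down two Yukawa couplings but then set them equal, as is done from the start in Refs. [4, 6, 9].

In this paper we keep the two couplings independent and add no field. Higgs exchange can then cancel at a blind spot while $s$-wave annihilation stays large. Blind spots are well known in the Majorana singlet-doublet model [11], as is the role of spin-dependent searches in testing them [12], but there this $s$-wave term is absent. The Dirac model with two couplings [13] has the term, but elastic $Z$ exchange confines it to co-annihilation below about 750 GeV. The pseudo-Dirac model avoids both obstacles. To our knowledge the resulting branch has not been identified before.

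We also show that the splitting formula of Refs. [3, 4, 9] lacks a two-loop term. Aparici *et al.* [14] estimated the order of magnitude of the same diagram for a fourth-generation neutrino. We compute its coefficient and apply it to DM.

The work is analytic, and every prediction quoted follows from the displayed formulae. Section II derives the sum rule and the allowed parameter space. Section III treats the triplet, Section IV discusses signatures and Section V concludes. Two calculations are given in the appendices.

## II. Singlet-doublet leptonic dark matter with two Yukawa couplings

The doublet $N=(N^0,N^-)^T$ and the singlet $\chi$ are odd under a $Z_2$ symmetry. Both carry lepton number, which is broken only softly (Section III). Their mass and Yukawa terms are

$$-\mathcal L=m_N\overline NN+m_\chi\overline\chi\chi+\left(Y_1\overline{N_L}\widetilde H\chi_R+Y_2\overline{N_R}\widetilde H\chi_L+{\rm h.c.}\right).\tag{1}$$

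Ref. [4] takes $Y_1=Y_2$. We take all parameters real. A difference between $Y_1$ and $Y_2$ then violates parity but not CP, and generates no electric dipole moment. We write

$$Y_1=\sqrt2\,Y\cos\beta,\qquad Y_2=\sqrt2\,Y\sin\beta,$$

and choose $|Y_1|\ge|Y_2|$.

### A. Couplings of the dark matter and a sum rule

Let $a=Y_1v/\sqrt2$ and $b=Y_2v/\sqrt2$, with $v=246$ GeV. After a sign redefinition of $\chi_R$ if necessary, the neutral mass matrix in the basis $(\chi,N^0)$ is

$$\begin{pmatrix}m_\chi&b\\a&m_N\end{pmatrix}=U_L\begin{pmatrix}m_1&0\\0&m_2\end{pmatrix}U_R^T,\qquad U_{L,R}=\begin{pmatrix}c_{L,R}&-s_{L,R}\\s_{L,R}&c_{L,R}\end{pmatrix}.\tag{2}$$

Here $0<m_1<m_2$, and $s_{L,R}$, $c_{L,R}$ are the sines and cosines of the mixing angles $\theta_{L,R}$. The lighter state $N_1$ is the singlet-like DM. We define

$$\Delta m=m_2-m_1,\qquad r=m_1/m_2,\qquad D=m_2^2-m_1^2 .$$

The diagonal couplings of $N_1$ are

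$$\mathcal L\supset-\frac Sv\,h\,\overline{N_1}N_1+\frac{g}{4\cos\theta_W}Z_\mu\overline{N_1}\gamma^\mu(V+A\gamma_5)N_1,\tag{3}$$

with $S=a\,s_Lc_R+b\,c_Ls_R$, $V=s_R^2+s_L^2$ and $A=s_R^2-s_L^2$.

The off-diagonal entries of Eq. (2) read $a=m_1s_Lc_R-m_2c_Ls_R$ and $b=m_1c_Ls_R-m_2s_Lc_R$. Solving them gives

$$s_Lc_R=-\frac{m_1a+m_2b}{D},\qquad c_Ls_R=-\frac{m_2a+m_1b}{D}.\tag{4}$$

Note that $A=(c_Ls_R)^2-(s_Lc_R)^2$ and $a^2+b^2=Y^2v^2$. With $W\equiv Y^2v^2/D$ we therefore have

$$S=-W(m_1+m_2\sin2\beta),\qquad A=W\cos2\beta.\tag{5}$$

Eliminating $\beta$ gives $(S+m_1W)^2+m_2^2A^2=m_2^2W^2$. The non-negative root is the sum rule

$$\boxed{Y^2v^2=m_1S+m_2\sqrt{S^2+D\,A^2}}\tag{6}$$

No expansion in the mixing angles has been made. The left side controls annihilation, while $S$ and $A$ control elastic scattering.

For $Y_1=Y_2$, Eq. (6) reduces to $Y^2v^2=\Delta m\,|S|$, so a limit on Higgs exchange is directly a limit on annihilation. In general $S$ vanishes at

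$$\sin2\beta=-r,\tag{7}$$

which has the same form as the Majorana blind spot [11]. At this point $A=W\sqrt{1-r^2}$, and $V=W$ to leading order in $W$.

### B. Relic density

The pseudo-Dirac splitting will be far below the freeze-out temperature, so $N_1$ freezes out as a Dirac fermion. We consider $m_1\gtrsim0.5$ TeV and $r\le0.8$, and work to leading order in $W$ and $m_t^2/m_1^2$. The calculation can then be done in the unbroken phase.

The only tree-level two-body process is $\chi(p_1)\overline\chi(p_2)\to H(k_1)H^\dagger(k_2)$, through $t$-channel exchange of $N$. Using the Dirac equation, the amplitude for each doublet component is, up to a phase,

$$\mathcal M=\frac{\bar v_2\left[B-Y^2\,k\!\!\!/\,(1+\cos2\beta\,\gamma_5)\right]u_1}{t-m_2^2}.\tag{8}$$

Here $k=(k_1-k_2)/2$ and $B=m_1Y^2+m_2Y_1Y_2=-SD/v^2$.

Let $E$ and $p$ be the DM energy and momentum in the centre-of-mass frame, and $c$ the cosine of the scattering angle. Averaging over spins and summing over the two components gives

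$$\sigma v_{\rm rel}=\int_{-1}^{1}\frac{dc}{16\pi E^2}\,\frac{Y^4E^2\left[E^2-p^2c^2+p^2(1-c^2)\cos^22\beta\right]+B^2p^2-2BY^2m_1pEc}{(m_2^2+E^2+p^2-2pEc)^2}.\tag{9}$$

At threshold this becomes

$$\sigma_0=\frac{Y^4m_1^2}{8\pi(m_1^2+m_2^2)^2}.\tag{10}$$

The result is independent of $\beta$, so it survives at the blind spot. It comes entirely from the vector current, which vanishes for a single Majorana fermion.

A Dirac relic needs $\sigma_{\rm th}\simeq4.4\times10^{-26}\ {\rm cm^3/s}$, twice the Majorana value [15]. Setting $\sigma_0=\sigma_{\rm th}$ fixes the coupling:

$$Y^2=\kappa\,m_1\frac{1+r^2}{r^2},\qquad\kappa=\sqrt{8\pi\sigma_{\rm th}}=0.308\ {\rm TeV^{-1}},\qquad\kappa v^2=18.6\ {\rm GeV}.\tag{11}$$

The corrections to this relation are small. With $x=m_1/T$ and freeze-out at $x_f\simeq25$, they are as follows.

- **Velocity dependence.** At $S=0$, Eq. (9) expands as $\sigma_0(1+Cp^2/m_1^2)$, where $C=\frac{4-2r^2}{3}-\frac{4r^2}{(1+r^2)^2}$. The thermal average is $\sigma_0[1-3(1-C)/2x]$ [16]. This changes the abundance by about 3% at most. The terms containing $B$ are negligible once $S$ obeys the limit given below.
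- **Co-annihilation.** Its weight [17] is $4r^{-3/2}e^{-x_f(1/r-1)}\lesssim0.01$.
- **Top quarks.** Goldstone exchange, with couplings $m_1A/v$ and $m_t/v$, adds $3A^2m_t^2/(32\pi v^4)$. This is about 3% of $\sigma_{\rm th}$ at the benchmarks below.
- **Mixing and loops.** These have relative size $W\simeq0.035$ and $Y_1^2/16\pi^2\simeq0.02$ at the benchmarks, with coefficients that we have not computed.

We estimate the total uncertainty of Eq. (10) there at 10–15%.

### C. Constraints from direct search

The triplet makes the coupling $V$ inelastic, and it leaves $S$ and $A$ diagonal. Eq. (3) then gives the elastic cross-sections

$$\sigma^{\rm SI}=\frac{m_n^2}{\pi}\left(\frac{\xi\,m_nS}{v^2m_h^2}\right)^2=9.7\times10^{-48}\left(\frac{S}{\rm GeV}\right)^2{\rm cm^2},\tag{12}$$

$$\sigma_n^{\rm SD}=\frac{3G_F^2m_n^2}{8\pi}\,g_n^2A^2=7.8\times10^{-39}A^2\ {\rm cm^2}.\tag{13}$$

Here $m_n$ is the nucleon mass and $\xi=0.30$ is the Higgs-nucleon form factor. For the neutron we use $|g_n|=|\Delta u-\Delta d-\Delta s|=1.18$.

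At high mass the experimental limits grow linearly with $z=m_1/{\rm TeV}$. We approximate the LZ curves [2] by $\sigma^{\rm SI}<3\times10^{-47}z\ {\rm cm^2}$ and $\sigma_n^{\rm SD}<5\times10^{-42}z\ {\rm cm^2}$. These give

$$|S|\le\overline S=1.76\sqrt z\ {\rm GeV},\qquad|A|\le\overline A=0.0254\sqrt z.\tag{14}$$

For equal couplings we have $Y^2v^2\le\Delta m\,\overline S$. Since $(1+r^2)/[r(1-r)]\ge2+2\sqrt2$, Eq. (10) yields

$$\sigma_0/\sigma_{\rm th}\le(\overline S/90\ {\rm GeV})^2\simeq4\times10^{-4}z .$$

This explains why earlier analyses needed co-annihilation or a resonance.

Now let the couplings be independent. The right side of Eq. (6) is continuous on the rectangle (14) and vanishes at its centre. It is largest at $S=\overline S$, $|A|=\overline A$, so it takes every value from zero to this maximum.

Every point of the rectangle is realised by the Lagrangian (1). Indeed, Eqs. (5) and (6) fix $Y$ and $\beta$. Eq. (4) then fixes $\sin(\theta_L\pm\theta_R)$, and Eq. (2) fixes $m_\chi$ and $m_N$.

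Comparing the maximum with Eq. (11) gives our main result. Within the approximations of Section II B, **the observed relic density is compatible with both elastic limits if and only if**

$$\boxed{\kappa v^2(1+r^2)\le r^2\overline S+\sqrt{r^2\overline S^{\,2}+(1-r^2)\,m_1^2\overline A^{\,2}}}\tag{15}$$

The right side increases with $m_1$, so Eq. (15) is a lower bound on the DM mass. To a few percent it reads

$$m_1\ge m_{\min}\simeq0.81\ {\rm TeV}\left[\frac{(1+r^2)^2}{1-r^2}\right]^{1/3}.\tag{16}$$

The bound depends only on the cube root of the spin-dependent limit and of $\sigma_{\rm th}$. A limit twice as strong would raise it by 26%.

An upper bound follows from the size of the larger coupling, which at the blind spot is $Y_1^2=Y^2(1+\sqrt{1-r^2})$. Table I gives both bounds. Its last column uses the perturbativity criterion of Ref. [4], near which a tree-level result is only indicative.

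**Table I.** Allowed DM masses in TeV. The lower bound is from Eq. (15).

| $r$ | $m_{\min}$ | $\Delta m$ at $m_{\min}$ | $m_{\max}$ for $Y_1\le2$ | $m_{\max}$ for $Y_1^2\le4\pi$ |
|---|---|---|---|---|
| 0.80 | 1.54 | 0.39 | 3.2 | 9.9 |
| 0.75 | 1.40 | 0.47 | 2.8 | 8.8 |
| 2/3 | 1.24 | 0.62 | 2.3 | 7.2 |
| 0.50 | 1.02 | 1.02 | 1.4 | 4.4 |

Table II lists three benchmark points (BPs). At each of them, Eqs. (5) and (14) allow $Y_2/Y_1$ to vary by about $\pm5\%$. This is the tuning that the branch requires.

**Table II.** Benchmarks satisfying Eqs. (7) and (11). The quartic coupling $\lambda_1$ is defined in Section III.

| | BP1 | BP2 | BP3 |
|---|---|---|---|
| $m_1$ (TeV) | 1.5 | 1.8 | 2.4 |
| $\Delta m$ (GeV) | 750 | 600 | 600 |
| $Y_1,\ Y_2$ | $1.62,\ -0.62$ | $1.60,\ -0.72$ | $1.74,\ -0.87$ |
| $\lvert s_R\rvert,\ \lvert s_L\rvert$ | 0.17, 0.06 | 0.18, 0.08 | 0.17, 0.08 |
| $\sigma_n^{\rm SD}$ ($10^{-42}\,{\rm cm^2}$) | 4.5 | 4.6 | 3.5 |
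| Limit on $\sigma_n^{\rm SD}$ (same units) | 7.5 | 9 | 12 |
| $10^5\,\Delta\rho$ | 9.6 | 7.7 | 6.9 |
| $\lambda_1$ | 2.4 | 2.4 | 2.8 |

Loop corrections displace a blind spot, as was found for the Majorana model in Ref. [18]. Here, as $\sin2\beta$ goes from $-1$ to $0$, the tree-level $S$ goes from $W\Delta m>20$ GeV to $-Wm_1<-45$ GeV at the benchmarks. By continuity, the amplitude on xenon keeps a zero provided the loop term is smaller than these values. Its expected size is $Wm_2Y_1^2/16\pi^2\sim1$–$2$ GeV.

### D. Corrections to electroweak precision parameters

The leading effect of the new fermions is on the $\rho$ parameter. At the blind spot, Appendix B gives

$$\Delta\rho=\frac{W^2m_2^2}{16\pi^2v^2}F(r),\qquad F=\frac43-\frac76r^2-\frac{19}6r^4+\frac{r^2(2-4r^2-r^4)}{1-r^2}\ln r^2.\tag{17}$$

The values in Table II are well below the uncertainty of $2.3\times10^{-4}$ quoted in Ref. [4]. The other oblique corrections are suppressed by a loop factor and by $v^2/m_2^2$. Invisible $Z$ and Higgs decays are closed.

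## III. Triplet extension of singlet-doublet leptonic dark matter

The triplet $\Delta$ is even under $Z_2$ and has the couplings

$$-\mathcal L\supset\frac1{\sqrt2}\left[(f_L)_{\alpha\beta}\overline{L_\alpha^c}\,i\sigma_2\Delta L_\beta+f_N\overline{N^c}\,i\sigma_2\Delta N+{\rm h.c.}\right].\tag{18}$$

We take the scalar potential to be

$$\begin{aligned}V_{\rm sc}={}&-\mu_H^2H^\dagger H+\lambda(H^\dagger H)^2+M_\Delta^2{\rm Tr}\,\Delta^\dagger\Delta+\lambda_1H^\dagger H\,{\rm Tr}\,\Delta^\dagger\Delta\\&+\lambda_2({\rm Tr}\,\Delta^\dagger\Delta)^2+\mu\,(H^Ti\sigma_2\Delta^\dagger H+{\rm h.c.}),\end{aligned}\tag{19}$$

with the other two allowed quartic couplings set to zero. The parameter $\mu$ breaks lepton number and induces $\langle\delta^0\rangle=v_t/\sqrt2$, where $v_t\simeq\mu v^2/(\sqrt2M_\Delta^2)$. The neutrino mass matrix is $M_\nu=f_Lv_t$, and it can be fitted to oscillation data as in Ref. [4].

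### A. Pseudo-Dirac splitting at two loops

At tree level $N^0$ obtains the Majorana mass $f_Nv_t$. Once $\mu\ne0$, no symmetry protects the singlet from a Majorana mass either. It arises at two loops (Appendix A):

$$m_{\chi_R}=-K\,Y_1^2f_Nv_t,\qquad m_{\chi_L}=-K\,Y_2^2f_Nv_t,\qquad K=\frac{12\,\overline M^{\,2}}{(16\pi^2)^2v^2}.\tag{20}$$

For a single triplet,

$$\overline M^{\,2}=M_\Delta^2\ln(\Lambda^2/M_\Delta^2).\tag{21}$$

The diagram diverges, so the singlet Majorana mass is a necessary parameter of the model. In Eq. (21), $\Lambda$ is the scale at which it vanishes. The coefficient of the logarithm does not depend on the fermion masses.

A simple variant makes the mass finite. Take two triplets, as in triplet leptogenesis [19], and let one couple to the fermions and the other to $HH$. If lepton number is broken only by their dimension-two mixing term, no dimension-three counterterm is needed. For mass eigenvalues $M_{1,2}\gg m_2$ we find

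$$\overline M^{\,2}=\frac{M_1^2M_2^2}{M_2^2-M_1^2}\ln\frac{M_2^2}{M_1^2}.\tag{22}$$

The splitting $\delta$ between the two Majorana states $\psi_{1,2}$ is the sum of the Majorana masses of $N_{1L}$ and $N_{1R}$:

$$\delta=|f_Nv_t|\,\left|V-K\,(Y_1^2c_R^2+Y_2^2c_L^2)\right|.\tag{23}$$

Refs. [3, 4, 9] keep only the first term.

### B. Neutrino masses without a coupling hierarchy

Consider first the equal-coupling case of those references, where $Y^2=2\Delta m^2\sin^2\theta\cos^2\theta/v^2$. For a neutrino mass $m_\nu=f_Lv_t$, Eq. (23) becomes

$$\frac\delta{m_\nu}=2\sin^2\theta\left|\frac{f_N}{f_L}\right|\left|1-\frac{\overline M^{\,2}}{M_*^2}\right|,\qquad M_*=\frac{16\pi^2v^2}{\sqrt{24}\,\Delta m\cos^2\theta}.\tag{24}$$

For $\Delta m=10$ GeV and small mixing, $M_*\simeq2\times10^5$ GeV. The loop dominates above this scale, because it is proportional to $\mu$ and is not suppressed by $v^2/M_\Delta^2$.

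As an example, take $\sin\theta=0.04$, $m_\nu=0.05$ eV and $\delta=300$ keV. The tree-level formula demands $f_L/f_N\simeq5\times10^{-10}$. Eq. (24) gives the same splitting with $f_L=f_N$ at

$$\overline M\simeq8\times10^9\ {\rm GeV},$$

up to the running of the couplings below that scale. The hierarchy between $f_L$ and $f_N$ is therefore unnecessary.

The same formula limits the seesaw scale. For these inputs with $f_L=f_N$, the splitting exceeds 10 GeV when $\overline M\gtrsim2\times10^{12}$ GeV, and the DM no longer freezes out as a Dirac fermion.

### C. Effect of the triplet on relic abundance and direct search

For the branch of Section II we take a light triplet, with $M_\Delta=m_2$, $f_N=0.1$ and $v_t=1$ GeV. In this case $f_L$ must again be small.

For BP2 the loop term in Eq. (23) is about $0.14\ln(\Lambda^2/M_\Delta^2)$, to logarithmic accuracy, while $V=0.037$. The loop thus dominates here too, and $\delta$ is typically tens of MeV. We choose $\delta=50$ MeV, which has the following consequences.

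- Inelastic scattering is closed on Earth and in the Sun, where the available energy is at most a few MeV.
- The shift of $S$ is at most of order $\delta\ll\overline S$. Also $\delta$ is far below the freeze-out temperature, as assumed above.
- The heavier state decays with $\Gamma(\psi_2\to\psi_1\nu\bar\nu)=G_F^2V^2\delta^5/(80\pi^3)$. Its lifetime is below 0.1 s, so it is gone before nucleosynthesis.

The triplet couples to the DM with strength $f_NV\lesssim0.004$, and its pole is far from $2m_1$. Its contribution to annihilation is therefore negligible. Its tree-level contribution to $\rho$ is $-2v_t^2/v^2\simeq-3\times10^{-5}$.

### D. Vacuum stability

On their own, the Yukawa couplings of Table II would drive $\lambda$ negative about one e-fold above $m_2$. A triplet is known to counteract such running [20]. We now show that it does so here at every scale where the one-loop equations apply.

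Define

$$T_Y=3y_t^2+Y_1^2+Y_2^2,\quad Q=3y_t^4+Y_1^4+Y_2^4,\quad C_H=\tfrac34g^2+\tfrac14g'^2,\quad C_\Delta=2g^2+g'^2 .$$

In the range of interest $C_H<0.4$ and $C_\Delta\le1$. A dot denotes $16\pi^2$ times the derivative with respect to the logarithm of the scale. We drop terms of order $g^4$ and $f_N^2$, which generate only very small values of the omitted quartics. The one-loop equations [20, 21] are then

$$\begin{aligned}\dot\lambda&=24\lambda^2+3\lambda_1^2-2Q+\lambda(4T_Y-12C_H),\\\dot\lambda_1&=\lambda_1(12\lambda+16\lambda_2+4\lambda_1+2T_Y-6C_H-6C_\Delta),\\\dot\lambda_2&=28\lambda_2^2+2\lambda_1^2-12C_\Delta\lambda_2.\end{aligned}\tag{25}$$

For each $y\in\{Y_1,Y_2,y_t\}$, the logarithmic derivative of $y^2$ is at most $3y^2+2T_Y-6C_H$.

Consider the region

$$\lambda>0,\qquad\lambda_1\ge1,\qquad\lambda_2\ge\tfrac38,\qquad3\lambda_1^2\ge2Q.\tag{26}$$

The flow cannot leave it, for four reasons.

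1. Inside it $\dot\lambda\ge\lambda(4T_Y-12C_H)$, so $\lambda$ cannot reach zero.
2. Since $16\lambda_2\ge6C_\Delta$ and $4\lambda_1>6C_H$, the coupling $\lambda_1$ increases.
3. At $\lambda_2=3/8$ we have $\dot\lambda_2\ge3.9+2-4.5>0$.
4. The last inequality in Eq. (26) implies $3y^2\le3\sqrt{3/2}\,\lambda_1<4\lambda_1$. The logarithmic derivative of $\lambda_1/y^2$ is at least $4\lambda_1-3y^2>0$, so that inequality is preserved.

The benchmarks lie in this region for $\lambda\simeq0.08$, $y_t\simeq0.83$, $\lambda_2=3/8$ and the values of $\lambda_1$ in Table II. All three quartics then stay positive. The $\mu$ term lowers the effective $\lambda$ only by $\mu^2/M_\Delta^2\lesssim0.005$.

We can also bound the position of the Landau pole. The Cauchy-Schwarz inequality gives $T_Y\le\sqrt{5Q}\le2.74\lambda_1$. Let $\zeta$ solve $\dot\zeta=28\zeta^2$, starting from $\zeta=\lambda_1$. Suppose that

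$$(\lambda,\lambda_1,\lambda_2)\le(0.35,\,1,\,0.375)\,\zeta ,$$

as is true initially. The right sides of Eq. (25) are then at most $(9.78,\,19.7,\,5.94)\,\zeta^2$. The three upper bounds grow at the rates $(9.8,\,28,\,10.5)\,\zeta^2$, so they persist.

The pole therefore lies above $m_2\exp[16\pi^2/(28\lambda_1)]$. This is $10\,m_2$ for BP1 and BP2, and $7\,m_2$ for BP3. The bound is conservative, since all negative terms were dropped.

## IV. Signatures

At the blind spot, Eqs. (5), (11) and (13) predict

$$\sigma_n^{\rm SD}=2.7\times10^{-42}\ {\rm cm^2}\left(\frac{\rm TeV}{m_1}\right)^2\frac{(1+r^2)^2}{1-r^2}.\tag{27}$$

This depends only on the two masses. For $Y_1\le2$ and $r\le0.8$ it is at least about one eighth of the present limit. A tenfold improvement in sensitivity would therefore test this whole range.

Indirect signals are weak. The amplitude behind Eq. (10) requires a $\psi_1\psi_2$ pair, and $\psi_2$ is absent today. The remaining $t\bar t$ rate is a few percent of $\sigma_{\rm th}$.

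The charged partner decays promptly to $W^\pm N_1$. It gives the dilepton signature of Ref. [4] with hard leptons, but at a mass of 2–3 TeV this calls for a collider beyond the LHC.

If $\delta$ is lowered to about 300 keV, inelastic scattering opens with a coupling equivalent to $\sin^2\theta=V/2\simeq0.017$. This is close to the value that Ref. [10] associates with the LZ event at a lower DM mass. We have not fitted that event or derived solar-neutrino limits, and we do not claim to explain it.

## V. Conclusions and future directions

The singlet-doublet model with a scalar triplet is not confined to sub-TeV masses and compressed spectra. With two independent Yukawa couplings, the sum rule (6) leads to the condition (15). This condition opens a thermal branch at 1–3 TeV, or higher at stronger coupling, with $\Delta m\gtrsim0.4$ TeV. The branch needs no resonance, no co-annihilation and no additional field. The triplet removes elastic vector scattering, generates neutrino masses and keeps the potential stable.

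We have also found that the pseudo-Dirac splitting is dominated by a two-loop term when the triplet is heavy or the Yukawa couplings are large. In the co-annihilation region, a triplet near $10^{10}$ GeV can then couple equally to neutrinos and to DM.

These results have limits. The new branch needs a tuning of about 5% in $Y_2/Y_1$, and couplings large enough to require new physics far below the Planck scale. It also uses a light triplet for stability, so it does not share the removal of the coupling hierarchy. Natural next steps are the one-loop position of the blind spot, a numerical study of $0.8<r<1$, and a treatment of solar capture.

## Appendix A: The two-loop Majorana mass

Write the interactions of the left-handed fields $\eta=(\chi_R)^c$ and $n=N_L$ as

$$-\mathcal L\supset y_i^\alpha\,\eta\,n_iH_\alpha+\tfrac12F^X_{ij}\,n_in_j\delta_X+\tfrac12h^X_{\alpha\beta}\,\delta_X^*H_\alpha H_\beta+{\rm h.c.}$$

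The indices label electric charge. From Eqs. (1), (18) and (19), the nonzero entries are, up to symmetrisation,

$$y^0_0=-y^+_-=Y_1,$$

$$(F^0_{00},F^+_{0-},F^{++}_{--})=(\sqrt2,-1,-\sqrt2)f_N,\qquad(h^0_{00},h^+_{+0},h^{++}_{++})=(-2,-\sqrt2,2)\mu .$$

At order $Y_1^2f_N\mu$ there is one irreducible diagram. The fermion line emits $H$, $\Delta$ and $H$ in turn, and the three scalars meet at the $\mu$ vertex. Each triplet component contributes $-2\sqrt2\,Y_1^2f_N\mu$ to the contraction $y_i^\alpha F^X_{ij}y_j^\beta h^X_{\alpha\beta}$.

Neglecting the light masses and the external momentum, we obtain in Euclidean space

$$m_{\chi_R}=-6\sqrt2\,Y_1^2f_N\mu\int\frac{d^4\ell}{(2\pi)^4}\,G(\ell^2)\int\frac{d^4k}{(2\pi)^4}\frac{k\cdot(k-\ell)}{k^4(k-\ell)^4},\tag{A1}$$

where $G$ is the triplet propagator.

The Fourier transform of $k_\nu/k^4$ is $ix_\nu/(8\pi^2x^2)$. The inner integral is thus the transform of $1/(64\pi^4x^2)$, which equals $1/(16\pi^2\ell^2)$. Using $v_t=\mu v^2G(0)/\sqrt2$, we arrive at Eq. (20) with

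$$\overline M^{\,2}=\frac1{G(0)}\int d\ell^2\,G(\ell^2).\tag{A2}$$

The choice $G=1/(\ell^2+M_\Delta^2)$ gives Eq. (21). For two mixed triplets, $G\propto1/[(\ell^2+M_1^2)(\ell^2+M_2^2)]$, which gives Eq. (22). The mass of $\chi_L$ follows by $Y_1\to Y_2$.

As a check, the logarithm reproduces the term $-2h_{abc}Y^aY^{b\dagger}Y^c/(16\pi^2)^2$ in the general two-loop running of a fermion mass [21].

## Appendix B: The $\rho$ parameter

Define $\Theta(\alpha,\alpha';m,m')=(\alpha^2+\alpha'^2)\,\theta_++2\alpha\alpha'\,\theta_-$, where

$$\theta_+=m^2+m'^2-\frac{2m^2m'^2}{m^2-m'^2}\ln\frac{m^2}{m'^2},\qquad\theta_-=2mm'\left[\frac{m^2+m'^2}{m^2-m'^2}\ln\frac{m^2}{m'^2}-2\right].$$

The general one-loop formula of Ref. [22], without the colour factor, gives

$$16\pi^2v^2\Delta\rho=\Theta(s_L,s_R;m_1,m_N)+\Theta(c_L,c_R;m_2,m_N)-\Theta(s_Lc_L,s_Rc_R;m_1,m_2).\tag{B1}$$

At the blind spot, Eqs. (2) and (4) give, to first order in $W$,

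$$s_L^2+s_R^2=W,\qquad2s_Ls_R=rW,\qquad m_2-m_N=\tfrac12m_2W(1-r^2).$$

For nearly equal masses, $\theta_\pm\simeq\frac43(m-m')^2$. The terms of order $W$ in Eq. (B1) cancel. Those of order $W^2$ sum to $W^2m_2^2F$, with

$$F=\left(1-\frac{r^2}2\right)\theta_++\frac r2\,\theta_-+\frac43(1-r^2)^2-\frac{1-r^2}2\left(\frac{\partial\theta_+}{\partial m'}+r\frac{\partial\theta_-}{\partial m'}\right),\tag{B2}$$

evaluated at $(m,m')=(r,1)$. Carrying out the derivatives gives Eq. (17).
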